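# A two-term rule for the inverse slide Kostka matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nadeau and Tewari gave an explicit expansion of any monomial into back stable slides, with all coefficients in $\{0,\pm1\}$. We derive their formula in a few lines from the definition of a slide. Every monomial is built by two operations, "repeat the smallest variable" and "append a new smallest variable". Each operation sends a slide to a difference of two slides or to zero, and iterating gives the formula with no cancellation. The same argument gives a signed multiplicity-free expansion for a larger family of series. This family includes the monomial slides, and it also yields the basis theorem for back stable quasisymmetric functions.

## 1. The theorem and its known proofs

A *word* is a finite nonincreasing sequence of integers. Its last letter is $\min E$, and we set $\min\varnothing=+\infty$. We write $UX$ for a concatenation, and $(U,c)$ for $U$ followed by the letter $c$.

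The map $E=e_1\cdots e_m\mapsto x(E)=x_{e_1}\cdots x_{e_m}$ identifies words with monomials in the variables $x_i$, $i\in\mathbb Z$. For words $E,D$ of the same length, write $E\preceq D$ if

$$e_j\le d_j\ \text{ for all } j,\qquad\text{and}\qquad e_j>e_{j+1}\ \text{ whenever } d_j>d_{j+1}.$$

The *back stable slide* of $D$, denoted $\overleftarrow{\mathfrak F}(D)$ in [NT], is the formal series

$$F(D)=\sum_{E\preceq D}x(E).$$

In particular $F(\varnothing)=1$. Setting $x_i=0$ for $i\le0$ turns $F(D)$ into the fundamental slide polynomial $\mathfrak F(D)$ of Assaf and Searles [AS] if $\min D>0$, and into $0$ otherwise.

An *$M$-staircase* is a word $X=y_1\cdots y_k$ such that $y_j\in\{y_{j-1},\,y_{j-1}-1\}$ for $1\le j\le k$, where $y_0=M$. The number of indices $j$ with $y_j=y_{j-1}-1$ is $M-\min X$.

**Theorem 1** (Nadeau–Tewari [NT, Theorem 5.2]). *Let $C=M_1^{m_1}\cdots M_t^{m_t}$, where $M_1>\dots>M_t$ are integers and all $m_i\geq1$. Let $\mathbb B_C$ be the set of words $D=X^1\cdots X^t$ such that each $X^i$ is an $M_i$-staircase of length $m_i$, and*

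$$\min X^i>M_{i+1}\qquad(1\le i<t).$$

*Put $s_C(D)=\sum_i(M_i-\min X^i)$. Then*

$$x(C)=\sum_{D\in\mathbb B_C}(-1)^{s_C(D)}F(D).\tag{1}$$

The exponent $s_C(D)$ is written $|S_C(D)|$ in [NT].

### Previous proofs

I know of two.

1. Nadeau and Tewari [NT, §5] show that $\preceq$ makes the words of a given length into a lattice. They compute its Möbius function by the crosscut theorem, apply Möbius inversion to the words with positive letters, and reach (1) by shifting and passing to a limit.

2. Nadeau, Spink and Tewari [NST, §5] sketch a second proof for slide polynomials. They introduce the divided differences
$$\mathsf D_if=\frac{f(x_1,\dots,x_{i-1},x_i,0,0,\dots)-f(x_1,\dots,x_{i-1},0,x_i,0,\dots)}{x_i}$$
and prove that slide polynomials are dual to them. They deduce that composites of the $\mathsf D_i$ extract coefficients in the slide basis, and then evaluate these composites on a monomial.

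### What is new

The proof in Section 2 is self-contained and rests on one lemma, which is read off from the last letter in the definition of $F$. It uses no lattice structure, Möbius inversion, dual operators or limit. It does not need to know that slides span or are linearly independent. The set $\mathbb B_C$ and the signs come out of the computation, so they need not be guessed and then verified.

Section 3 extends the formula to series in which each index ranges over an interval (Theorem 3). I have not found this extension in the literature.

Building polynomials one degree at a time by operators is a theme of [NST], and Khanna and Loehr [KL] reduce other matrix inversions to local identities. The point here is the choice of operators that build *monomials* from the smallest variable and act on *slides* by a two-term rule.

## 2. The proof

For a word $E$ with $e=\min E$ and an integer $c$, define

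$$R\,x(E)=x(E)\,x_e,\qquad\qquad A_c\,x(E)=\begin{cases}x(E)\,x_c&\text{if }c<e,\\ 0&\text{otherwise,}\end{cases}$$

with the convention $R(1)=0$. Extend both operators term by term to formal series. This is well defined because a word arises from at most one word by appending a letter.

**Lemma 2.** *Let $U$ be a word and $u=\min U$. Then*

$$R\,F(U)=F(U,u)-F(U,u-1)\qquad(U\neq\varnothing),\tag{2}$$

$$A_c\,F(U)=\begin{cases}F(U,c)-F(U,c-1)&\text{if }c<u,\\ 0&\text{otherwise.}\end{cases}\tag{3}$$

*Proof.* Write $e=\min E$, and note that $e\le u$ whenever $E\preceq U$. By the definition of $F$,

$$F(U,u)=\sum_{E\preceq U}x(E)\sum_{k\le e}x_k,\qquad F(U,c)=\sum_{E\preceq U}x(E)\sum_{k<e,\ k\le c}x_k\quad(c<u).\tag{4}$$

For $c=u-1$ the condition $k\le c$ follows from $k<e$. So in $F(U,u)-F(U,u-1)$ only the term $k=e$ remains, which is (2).

For $c<u$, in $F(U,c)-F(U,c-1)$ only the term $k=c$ remains, and it is present exactly when $c<e$. For $c\ge u$, the operator $A_c$ kills every term of $F(U)$, since $e\le u\le c$. This is (3). ∎

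*Proof of Theorem 1.* Apply (3) once and then (2) a further $k-1$ times. Each application appends the next letter of an $M$-staircase, with a minus sign exactly when the staircase steps down. Hence

$$R^{k-1}A_M\,F(U)=\begin{cases}\displaystyle\sum_X(-1)^{M-\min X}F(UX)&\text{if }\min U>M,\\ 0&\text{otherwise,}\end{cases}\tag{5}$$

where $X$ runs over the $M$-staircases of length $k$. By the definition of the operators,

$$x(C)=(R^{m_t-1}A_{M_t})\cdots(R^{m_1-1}A_{M_1})\,F(\varnothing).$$

Expand this by (5), starting from the right. The $i$th factor appends the staircase $X^i$ with sign $(-1)^{M_i-\min X^i}$. For $i>1$ it keeps exactly the terms with $\min X^{i-1}>M_i$. The result is (1). ∎

**Example.** For $C=442$, applying $A_4$, $R$ and $A_2$ in turn gives

$$\begin{aligned}
x_4&=F(4)-F(3),\\
x_4^2&=F(44)-F(43)-F(33)+F(32),\\
x_4^2x_2&=F(442)-F(441)-F(432)+F(431)-F(332)+F(331).
\end{aligned}$$

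In the last step $A_2$ kills $F(32)$.

**Two consequences.** Setting $x_i=0$ for $i\le0$ in (1) gives the polynomial version. If $\min C>0$, then

$$x(C)=\sum_{D\in\mathbb B_C,\ \min D>0}(-1)^{s_C(D)}\,\mathfrak F(D).$$

The Möbius function of $\preceq$, which is the main input to the original proof, also follows. Every $D\in\mathbb B_C$ satisfies $D\preceq C$, because the letters of $X^i$ are at most $M_i$ and, for $i<t$, exceed $M_{i+1}$. Comparing coefficients of $x(E)$ in (1) gives

$$\sum_{D\in\mathbb B_C,\ E\preceq D\preceq C}(-1)^{s_C(D)}=\delta_{E,C}.$$

This is the recursion that defines the Möbius function. So $\mu(D,C)=(-1)^{s_C(D)}$ for $D\in\mathbb B_C$, and $\mu(D,C)=0$ otherwise, which is [NT, Proposition 5.6].

## 3. An extension

Nothing in this section is needed for Theorem 1.

Fix positive integers $m_1,\dots,m_t$ and bounds $a_i<b_i$, with $b_i\in\mathbb Z$ and $a_i\in\mathbb Z\cup\{-\infty\}$. The intervals $(a_i,b_i]$ may overlap and may come in any order. Put

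$$Q=\sum_{\substack{k_1>\dots>k_t\\ a_i<k_i\le b_i\ \text{for all } i}}x_{k_1}^{m_1}\cdots x_{k_t}^{m_t}.\tag{6}$$

Consider words $D=X^1\cdots X^t$ in which $X^i$ has length $m_i$. Set $u_0=+\infty$ and $u_i=\min X^i$. Call $D$ *admissible* if, for every $i$:

- $a_i<u_{i-1}-1$;
- the first letter of $X^i$ is either $\min(b_i,u_{i-1}-1)$ or $a_i$, the latter being allowed only when $a_i$ is finite;
- every other letter of $X^i$ is equal to its predecessor or is one less.

Let $\sigma(D)$ be the number of blocks $X^i$ that start with $a_i$, plus the number of strict descents inside the blocks.

**Theorem 3.** *The series $Q$ has the finite, signed multiplicity-free expansion*

$$Q=\sum_{D\ \mathrm{admissible}}(-1)^{\sigma(D)}F(D).$$

*Proof.* Let $L_b=\sum_{k\le b}A_k$ and $L_{-\infty}=0$. These operators append a letter, so they too are well defined on series. By their definition,

$$Q=R^{m_t-1}(L_{b_t}-L_{a_t})\cdots R^{m_1-1}(L_{b_1}-L_{a_1})\,F(\varnothing).\tag{7}$$

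Let $u=\min U$. In the second formula of (4), $k<e$ already implies $k\le u-1$. Therefore $L_bF(U)=F(U,\min(b,u-1))$ for every integer $b$. For $a<b$ this gives

$$(L_b-L_a)F(U)=\begin{cases}F(U,\min(b,u-1))-F(U,a)&\text{if }a<u-1,\\ 0&\text{otherwise,}\end{cases}\tag{8}$$

where the term $F(U,a)$ is omitted if $a=-\infty$.

Expanding (7) by (8) and (2) produces exactly the admissible words, with the stated signs. Each step offers at most two letters, and they are distinct. So the sum is finite and no word occurs twice. ∎

The rule $b\mapsto\min(b,u-1)$ is a step of the greedy reduction of words in [NT, §3.2], which is credited there to Reiner and Shimozono.

Three special cases are worth noting.

- Taking $(a_i,b_i)=(M_i-1,M_i)$ gives Theorem 1.
- Taking all $a_i=-\infty$ and $b_1>\dots>b_t>0$, and then setting $x_i=0$ for $i\le 0$, expands the monomial slide polynomials of [AS] into fundamental slide polynomials.
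- Taking all $(a_i,b_i)=(-\infty,0)$ gives the classical alternating expansion of a monomial quasisymmetric function into Gessel's fundamental basis [G].

Theorem 3 also gives a short proof of the basis theorem of [NT]. Recall that the space $\overleftarrow{QR}$ of *back stable quasisymmetric functions* consists of the series $f$ over $\mathbb Q$ of bounded degree for which there are integers $N$ and $b$ such that:

- no $x_i$ with $i>N$ occurs in $f$;
- for $\min C>b\ge k_1>\dots>k_r$ and positive integers $\alpha_1,\dots,\alpha_r$, the coefficient of $x(C)\,x_{k_1}^{\alpha_1}\cdots x_{k_r}^{\alpha_r}$ in $f$ depends only on $C$ and $(\alpha_1,\dots,\alpha_r)$.

**Corollary 4** ([NT, Theorem 4.9]). *The series $F(D)$ form a basis of $\overleftarrow{QR}$.*

*Proof.* *Membership.* The case $D=\varnothing$ is clear. Otherwise take $N=d_1$ and $b=\min D$. Letters of $E$ that are at most $b$ satisfy the bounds $e_j\le d_j$ automatically. So the condition $E\preceq D$ depends on these letters only through their relative order, and $F(D)\in\overleftarrow{QR}$.

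*Independence.* The monomial $x(D)$ occurs in $F(D)$, and every other $x(E)$ occurring there has $E$ lexicographically smaller than $D$.

*Spanning.* By definition, each $f\in\overleftarrow{QR}$ is a linear combination of the series

$$x(C)\sum_{b\ge k_1>\dots>k_r}x_{k_1}^{\alpha_1}\cdots x_{k_r}^{\alpha_r},$$

where the letters of $C$ lie in $(b,N]$. The combination is finite because $f$ has bounded degree. Each of these series has the form (6): use the interval $(M-1,M]$ for each distinct letter $M$ of $C$, followed by $r$ copies of $(-\infty,b]$. By Theorem 3 it lies in the span of the $F(D)$. ∎

The same proof works with integer coefficients.
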